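\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Bh}{\overline{\mathcal{B}}_h}
\newcommand{\Gh}{\overline{\mathcal{G}}_h}
\newcommand{\wi}{\mathtt{i}}
\newcommand{\wj}{\mathtt{j}}
\newcommand{\wk}{\mathtt{k}}
\newcommand{\dimqA}{\dim_{\mathrm{qA}}}
\newcommand{\dimAs}{\dim_{\mathrm{A}}^{\theta}}
\newcommand{\dimuAs}{\overline{\dim}{}_{\mathrm{A}}^{\theta}\,}
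\DeclareMathOperator{\diam}{diam}

\title[Short proofs for two-scale branching functions]
{Short proofs for two-scale branching functions and inhomogeneous attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orgov\'anyi and Rutar classified the two-scale branching functions of
quasi-doubling metric spaces, and computed the branching function of an
inhomogeneous attractor from that of its condensation set. We give short,
self-contained proofs of both theorems.

The Lipschitz approximation is a single infimum over partitions of an interval
of scales. The formula for the attractor becomes a supremum of translates once
negative scales are allowed, and its lower bound reduces to a quotient of two
global covering numbers.
\end{abstract}

\maketitle

\section{Introduction}

The box dimensions of a set record how quickly its covering numbers grow as the
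resolution becomes finer. Many other dimensions involve a second scale, namely
the size of the piece being covered. Let $E$ be a non-empty metric space. We
write $B(x,r)$ for open balls, $N_r(S)$ for the smallest size of a cover of
$S\subset E$ by such balls of radius $r$, and $\log$ for the base $2$ logarithm.
Orgov\'anyi and Rutar \cite{OR} introduced the \emph{two-scale branching function}
\[
  \beta_E(u,v)=\log\sup_{x\in E}N_{2^{-u}}\bigl(B(x,2^{-v})\bigr)
  \qquad\text{on}\qquad \Delta=\{(u,v):0\le v\le u\}.
\]
It determines the box dimensions, the Assouad spectrum \cite{FY}, and the upper
Assouad spectrum \cite{FHHTY}. The latter two are given for $0\le\theta<1$ by
\[
  \dimAs E=\limsup_{u\to\infty}\frac{\beta_E(u,\theta u)}{(1-\theta)u},
  \qquad
  \dimuAs E=\limsup_{u\to\infty}\sup_{0\le\lambda\le\theta}
            \frac{\beta_E(u,\lambda u)}{(1-\lambda)u}.
\]

The purpose of this note is to simplify the proofs of the two main results of
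\cite{OR}:
\begin{itemize}
\item the classification of the functions $\beta_E$ up to a sublinear error
      \cite[Theorem~A]{OR}, and
\item the formula for the branching function of an inhomogeneous attractor
      \cite[Theorem~D]{OR}.
\end{itemize}
We know of no earlier proofs besides those in \cite{OR}. We use the definitions
of that paper, but none of its results.

As in \cite{OR}, error terms are uniform. A quantity is $o(u)$ if for every
$\varepsilon>0$ its absolute value is at most $\varepsilon u+C_\varepsilon$,
where $C_\varepsilon$ does not depend on the scales, points or words involved.
Equivalently, it is bounded in absolute value by an increasing function
$\eta\colon[0,\infty)\to[0,\infty)$ with $\eta(u)/u\to0$. In particular,
constants are $o(u)$, and $o(t)=o(u)$ whenever $0\le t\le u+O(1)$.

\subsection{Classification of two-scale branching functions}

It is helpful to think of $(u,v)\in\Delta$ as the interval of scales $[v,u]$.

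\begin{definition}\label{d:B}
A function $\psi\colon\Delta\to[0,\infty]$ belongs to $\B=\B(\infty)$ if it is
\begin{enumerate}
\item zero on points: $\psi(u,u)=0$;
\item monotone: $\psi(u,v)\le\psi(u',v')$ when $[v,u]\subset[v',u']$; and
\item subadditive: $\psi(u,v)\le\psi(u,w)+\psi(w,v)$ when $v\le w\le u$.
\end{enumerate}
For $0\le\alpha<\infty$, the class $\B(\alpha)$ consists of the $\psi\in\B$ which
are $\alpha$-Lipschitz in the $L^1$ metric.
\end{definition}

In these coordinates, the \emph{quasi-Assouad dimension} $\dimqA E$ of L\"u and
Xi \cite{LX} is the least $\alpha\in[0,\infty]$ such that for all $0<\theta<1$
and $\varepsilon>0$ there is a $C<\infty$ with
\begin{equation}\label{e:qA}
  \beta_E(u,v)\le(\alpha+\varepsilon)(u-v)+C\qquad\text{for }0<v\le\theta u.
\end{equation}

\begin{itheorem}[Orgov\'anyi--Rutar]\label{it:A}
Every non-empty metric space $E$ satisfies
\[
  \dimqA E=\min\{\alpha\in[0,\infty]:\beta_E(u,v)=\psi(u,v)+o(u)
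           \text{ for some }\psi\in\B(\alpha)\}.
\]
In the other direction, let $d\ge1$ be an integer, $0\le\alpha\le d$ and
$\psi\in\B(\alpha)$. Then some compact $E\subset\R^d$ satisfies
\[
  -C_d\le\beta_E(u,v)-\psi(u,v)\le\log(u-v+1)+C_d
\]
on $\Delta$, where $C_d$ depends only on $d$.
\end{itheorem}

The last error is written $O(\log(u-v+1))$ in \cite{OR}, with the additive
constant left implicit. Appendix~\ref{s:log} shows that neither the constant nor
the logarithm can be removed.

In \cite[\S2.2]{OR}, the approximation $\psi$ is built in three stages: one takes
a maximal Lipschitz minorant of each function $\beta_E(\cdot,b)$, extends it to
$\Delta$, and forms the supremum over $b$. We replace this by the single formula
\eqref{e:chain}. It is an instance of the classical construction of a
pseudometric as an infimum over chains (see \cite[\S3.1]{BBI}), with a cost
chosen so that errors do not accumulate along a chain. For the converse we keep
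the idea from \cite[\S2.3]{OR} of using one homogeneous piece for each starting
scale. Writing the whole set as one digit restriction removes the need to round,
build and separate the pieces individually.

\subsection{Monotone subspaces and inhomogeneous attractors}

Let $\{f_i\}_{i\in\I}$ be a finite non-empty family of strict contractions (an
\emph{IFS}) on a compact metric space $X$, and let $F\subset X$ be non-empty and
compact. The \emph{inhomogeneous attractor} with \emph{condensation set} $F$,
which goes back to Barnsley and Demko \cite{BD}, is the compact set determined by
\begin{equation}\label{e:inv}
  \Lambda=F\cup\bigcup_{i\in\I}f_i(\Lambda).
\end{equation}
For similarities, its box dimensions were studied by Fraser \cite{Fr}. Its
branching function is described by the following operator. For
$0\le h\le\alpha<\infty$ and $\psi\in\B(\alpha)$, put
\[
  \Phi_h(\psi)(u,v)=\max_{0\le z\le u}
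  \begin{cases}
    \psi(u-z,v-z)&\text{if }z\le v,\\
    \psi(u-z,0)+h(z-v)&\text{if }z\ge v.
  \end{cases}
\]

\begin{definition}\label{d:Bh}
The class $\Bh(\alpha)$ consists of the $\xi\in\B(\alpha)$ such that
\begin{enumerate}
\item $\xi(u+t,v+t)\ge\xi(u,v)$ for all $(u,v)\in\Delta$ and $t\ge0$, and
\item $u\mapsto\xi(u,0)-hu$ is increasing.
\end{enumerate}
\end{definition}

The hypotheses on the IFS in the next theorem are stated in \S\ref{ss:hyp}.

\begin{itheorem}[Orgov\'anyi--Rutar]\label{it:B}
Let $0\le h\le\alpha<\infty$ and $\psi\in\B(\alpha)$. Then $\Phi_h(\psi)$ is the
least element of $\Bh(\alpha)$ lying above $\psi$. Hence $\Phi_h$ is an
idempotent map of $\B(\alpha)$ onto $\Bh(\alpha)$ which fixes every element of
$\Bh(\alpha)$.

Moreover, suppose that $\dimqA X=\alpha<\infty$ and that the IFS is minimally
distorting and asymptotically bounded. Then its critical exponent $h$ is at most
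$\alpha$, and if $\beta_F(u,v)=\psi(u,v)+o(u)$ with $\psi\in\B(\alpha)$, then
\[
  \beta_\Lambda(u,v)=\Phi_h(\psi)(u,v)+o(u).
\]
\end{itheorem}

The proof in \cite{OR} uses a bound on the diameters of cylinders which is not
listed in the definition of minimal distortion there. The formula is false
without some such bound (see Appendix~\ref{s:size}), so our definition explicitly
includes a weaker form of it.

There are two simplifications in our proof. First, we extend $\psi$ to negative
scales by letting it grow there at rate $h$. The two cases in $\Phi_h$ then
merge, and the case analysis by which \cite[\S3.1]{OR} verifies
Definition~\ref{d:B} disappears. Second, in \cite[\S\S4.2--4.4]{OR} the lower
bound for $\beta_\Lambda$ is obtained by finding many cylinders in one ball and
then extracting a separated subfamily. We need neither step: we divide the
covering number of a union of copies of $F$ at scale $2^{-u}$ by its covering
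number at scale $2^{-v}$. We retain from \cite{OR} the grouping of the copies of
$F$ by size. The stopping-time decomposition \eqref{e:stop} is standard; compare
\cite{Fr} and \cite[\S4.1]{Wu}.

\subsection{The Assouad spectrum and lower box dimension}

The dimension formulas of \cite{OR} follow directly. For $\psi\in\B(\alpha)$ and
$0\le\theta\le1$, let $\Gamma(\psi)(\theta)=\limsup_{u\to\infty}\psi(u,\theta u)/u$.
Let $\G(\alpha)$ be the class of decreasing $\alpha$-Lipschitz functions $\gamma$
on $[0,1]$ with $\gamma(1)=0$ and
$\gamma(\lambda\theta)\le\gamma(\theta)+\theta\gamma(\lambda)$ for all
$\lambda,\theta$. Let $\Gh(\alpha)$ be the subclass for which $\gamma(0)\ge h$
and $\gamma(\theta)/(1-\theta)$ is increasing. Finally, set
$\Omega_h(\gamma)(1)=0$ and
\[
  \Omega_h(\gamma)(\theta)=(1-\theta)\max\Bigl\{h,\max_{0\le\lambda\le\theta}
  \frac{\gamma(\lambda)}{1-\lambda}\Bigr\}\qquad\text{for }0\le\theta<1.
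\]

\begin{icorollary}[Orgov\'anyi--Rutar]\label{it:C}
Let $0\le h\le\alpha<\infty$. Then $\Gamma(\B(\alpha))=\G(\alpha)$,
$\Gamma\circ\Phi_h=\Omega_h\circ\Gamma$, and
$\Gamma(\Bh(\alpha))=\Omega_h(\G(\alpha))=\Gh(\alpha)$. The attractor in
Theorem~\ref{it:B} satisfies $\dimAs\Lambda=\max\{h,\dimuAs F\}$ for
$0\le\theta<1$, and
\[
  \log N_{2^{-u}}(\Lambda)
  =\max_{0\le w\le u}\bigl(\log N_{2^{-w}}(F)+h(u-w)\bigr)+o(u).
\]
\end{icorollary}

The last formula gives the lower box dimension of $\Lambda$. Its counterpart for
infinitely generated self-conformal sets is due to Banaji and Rutar \cite{BR}.

\section{Two-scale branching functions}

\subsection{Basic properties}

Covering a set $S\subset E$ in two stages gives
\begin{equation}\label{e:two-stage}
  N_{2^{-u}}(S)\le N_{2^{-w}}(S)\cdot
  \sup_{x\in E}N_{2^{-u}}\bigl(S\cap B(x,2^{-w})\bigr).
\end{equation}
Taking $S$ to be a ball shows that $\beta_E$ is subadditive. It is clearly
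monotone and zero on points, so $\beta_E\in\B$.

Next, if $\psi\in\B$ and $[v,u]\subset[v',u']$, then
\begin{equation}\label{e:move}
  \psi(u,v)\le\psi(u',v')\le\psi(u,v)+\psi(u',u)+\psi(v,v').
\end{equation}
Comparing two intervals with their convex hull, we deduce that for $\psi\in\B$
and $\alpha<\infty$,
\begin{equation}\label{e:lip}
  \psi\in\B(\alpha)\quad\Longleftrightarrow\quad
  \psi(u,v)\le\alpha(u-v)\text{ on }\Delta.
\end{equation}
The quasi-Assouad dimension is characterized by an approximate form of this bound.

\begin{lemma}\label{l:qA}
For $0\le\alpha<\infty$, we have $\dimqA E\le\alpha$ if and only if
$\beta_E(u,v)\le\alpha(u-v)+o(u)$.
\end{lemma}

\begin{proof}
The bound implies \eqref{e:qA}, because $u\le(u-v)/(1-\theta)$ when
$v\le\theta u$.

Conversely, assume \eqref{e:qA}. It also holds at $v=0$ after enlarging $C$.
Indeed, a finite $2^{-u}$-separated subset of $B(x,1)$ lies in $B(x,2^{-v})$ for
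all small $v>0$, so it has at most $2^{(\alpha+\varepsilon)(u+1)+C}$ points, and
a maximal such subset yields a cover. Taking $\theta=1-\varepsilon$, we obtain for
all $(u,v)\in\Delta$
\[
  \beta_E(u,v)\le\beta_E(u,\theta v)\le(\alpha+\varepsilon)(u-\theta v)+C
  \le\alpha(u-v)+\varepsilon(\alpha+1)u+C.\qedhere
\]
\end{proof}

\subsection{Approximation by Lipschitz branching functions}

In view of \eqref{e:lip}, we would like to truncate $\beta_E$ at $\alpha(u-v)$
and then restore subadditivity by minimizing over partitions. The danger is that
a partition may gain one error term for each run of truncated steps. We prevent
this by adding one error term to the cost of each untruncated step.

\begin{proposition}\label{p:approx}
Let $\beta\in\B$ satisfy $\beta(u,v)\le\alpha(u-v)+\eta(u)$ on $\Delta$, where
$0\le\alpha<\infty$ and $\eta\colon[0,\infty)\to[0,\infty)$ is increasing. Define
\begin{equation}\label{e:chain}
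  \psi(u,v)=\inf_{v=t_0\le\dots\le t_n=u}\ \sum_{k=1}^n
  \min\bigl\{\alpha(t_k-t_{k-1}),\ \beta(t_k,t_{k-1})+\eta(t_k)\bigr\}.
\end{equation}
Then $\psi\in\B(\alpha)$ and $|\psi(u,v)-\beta(u,v)|\le\eta(u)$ on $\Delta$.
\end{proposition}

\begin{proof}
Call the $k$th summand the \emph{cost} of the step $[t_{k-1},t_k]$. The one-step
partition gives $\psi(u,v)\le\alpha(u-v)$ and $\psi(u,v)\le\beta(u,v)+\eta(u)$.
Concatenating partitions shows that $\psi$ is subadditive. Shrinking a step does
not increase its cost, so restricting partitions to a subinterval shows that
$\psi$ is monotone. Thus $\psi\in\B(\alpha)$ by \eqref{e:lip}.

For the lower bound, fix a partition of $[v,u]$. Call a step \emph{linear} if its
cost is $\alpha$ times its length, and cut the partition after every step which
is not linear. A block ending at a cut consists of linear steps filling an
interval $[r,s]$, possibly with $r=s$, followed by one non-linear step $[s,t]$.
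Since $\eta(t)\ge\eta(s)$, its cost is
\[
  \alpha(s-r)+\eta(t)+\beta(t,s)\ge\beta(s,r)+\beta(t,s)\ge\beta(t,r).
\]
What remains is a possibly empty run of linear steps filling an interval $[r,u]$,
with cost $\alpha(u-r)\ge\beta(u,r)-\eta(u)$. By subadditivity of $\beta$, the
total cost is at least $\beta(u,v)-\eta(u)$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{it:A}]
Let $\alpha<\infty$. By Proposition~\ref{p:approx} and \eqref{e:lip}, $\beta_E$
is within $o(u)$ of an element of $\B(\alpha)$ exactly when
$\beta_E(u,v)\le\alpha(u-v)+o(u)$. By Lemma~\ref{l:qA}, this happens exactly when
$\dimqA E\le\alpha$. For $\alpha=\infty$ we may always take $\psi=\beta_E$.
\end{proof}

\subsection{Attainable branching functions}

For the converse, we let the position of the leading binary digit of a point
decide which of the later digits are free.

\begin{proof}[Proof of the second part of Theorem~\ref{it:A}]
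For integers $0\le b\le n$, let $k_b(n)=\lfloor\psi(n,b)/d\rfloor$. Then
$k_b(b)=0$, and the increments of $k_b$ lie in $\{0,1\}$ because $\alpha\le d$.
Consider sequences $(\omega_n)_{n\ge0}$ of digits in $\{0,1\}^d$. Call such a
sequence \emph{admissible} if it is zero, or if its first non-zero digit is
$\omega_b$ and $\omega_n=0$ for every $n>b$ with $k_b(n)=k_b(n-1)$. This is a
closed condition, so
\[
  E=\Bigl\{\sum_{n\ge0}\omega_n2^{-n}:\omega\text{ is admissible}\Bigr\}
\]
is compact. For $m\le n$, let $M(n,m)$ be the largest number of ways in which an
admissible prefix $(\omega_0,\dots,\omega_m)$ extends to an admissible prefix
$(\omega_0,\dots,\omega_n)$.

A prefix whose first non-zero digit has position $b\le m$ has exactly
$2^{d(k_b(n)-k_b(m))}$ extensions. By subadditivity,
\[
  d\bigl(k_b(n)-k_b(m)\bigr)\le\psi(n,b)-\psi(m,b)+d\le\psi(n,m)+d,
\]
and for $b=m$ the left side is at least $\psi(n,m)-d$. The zero prefix has
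$1+\sum_{m<b\le n}(2^d-1)2^{dk_b(n)}$ extensions, and here $dk_b(n)\le\psi(n,m)$
by monotonicity. Therefore
\begin{equation}\label{e:M}
  -d\le\log M(n,m)-\psi(n,m)\le\log(n-m+1)+d.
\end{equation}

Distinct admissible prefixes $(\omega_0,\dots,\omega_n)$ determine distinct closed
dyadic cubes of side $2^{-n}$. These cubes cover $E$, and their lower corners lie
in $E$. A ball of radius at most $2^{-n}$ meets $O(1)$ of them, and the part of
$E$ in one cube is covered by $O(1)$ balls of radius $2^{-n-1}$ centred in $E$.
Hence $\beta_E(u,v)=\log M(\lfloor u\rfloor,\lfloor v\rfloor)+O(1)$, with
constants depending only on $d$. Since $\psi$ is $d$-Lipschitz, the result
follows from \eqref{e:M}.
\end{proof}

\section{Projection onto monotone subspaces}

In this section we prove the first part of Theorem~\ref{it:B}. Fix
$0\le h\le\alpha<\infty$ and $\psi\in\B(\alpha)$. Writing $t^+=\max\{t,0\}$,
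extend $\psi$ to all real $v\le u$ by
\[
  \widehat\psi(u,v)=\psi(u^+,v^+)
  +h\cdot\operatorname{length}\bigl([v,u]\cap(-\infty,0]\bigr).
\]
Both expressions in the definition of $\Phi_h$ are equal to
$\widehat\psi(u-z,v-z)$. This quantity equals $h(u-v)$ for every $z\ge u$, so
\begin{equation}\label{e:translates}
  \Phi_h(\psi)(u,v)=\max_{0\le z\le u}\widehat\psi(u-z,v-z)
  =\sup_{z\ge0}\widehat\psi(u-z,v-z).
\end{equation}

\begin{proof}[Proof of the first part of Theorem~\ref{it:B}]
Both summands of $\widehat\psi$ are zero on points, monotone and subadditive, and
$\widehat\psi(u,v)\le\alpha(u-v)$. These properties pass to translates and to
suprema, so $\Phi_h(\psi)\in\B(\alpha)$. Taking $z=0$ gives
$\Phi_h(\psi)\ge\psi$. Replacing $(u,v)$ by $(u+t,v+t)$ enlarges the range of the
supremum in \eqref{e:translates} to $z\ge-t$, and
\[
  \Phi_h(\psi)(u,0)-hu=\max_{0\le w\le u}\bigl(\psi(w,0)-hw\bigr)
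\]
is increasing in $u$. Thus $\Phi_h(\psi)\in\Bh(\alpha)$.

Now let $\xi\in\Bh(\alpha)$. By Definition~\ref{d:Bh},
$\xi(u-z,v-z)\le\xi(u,v)$ for $0\le z\le v$, and
\[
  \xi(u-z,0)+h(z-v)\le\xi(u-v,0)\le\xi(u,v)\qquad\text{for }v\le z\le u.
\]
Hence $\Phi_h(\xi)=\xi$. Since $\Phi_h$ preserves order, $\xi\ge\psi$ implies
$\xi\ge\Phi_h(\psi)$.
\end{proof}

\section{Dimensions of inhomogeneous attractors}

\subsection{Distortion and separation conditions}\label{ss:hyp}

Let $X$, $F$ and $\Lambda$ be as in \eqref{e:inv}, with
$\alpha=\dimqA X<\infty$. Write $\I^*$ for the finite words on $\I$, including
the empty word $\varnothing$, and put $f_{\wi}=f_{i_1}\circ\dots\circ f_{i_n}$ for
$\wi=i_1\cdots i_n$. The sets $f_{\wi}(X)$ are called \emph{cylinders}.

\begin{definition}\label{d:md}
The IFS is \emph{minimally distorting} if there are a constant $A\ge0$ and a
function $\rho\colon\I^*\to[0,\infty)$, vanishing exactly at $\varnothing$, such
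that for all $\wi,\wj\in\I^*$ and $(u,v)\in\Delta$,
\begin{enumerate}
\item\label{i:add} $0\le\rho(\wi\wj)-\rho(\wi)-\rho(\wj)\le A$;
\item\label{i:copy} $\beta_{f_{\wi}(F)}\bigl(u+\rho(\wi),v+\rho(\wi)\bigr)
      =\beta_F(u,v)+o\bigl(u+\rho(\wi)\bigr)$;
\item\label{i:size} $\log N_{2^{-\rho(\wi)}}\bigl(f_{\wi}(X)\bigr)
      =o\bigl(\rho(\wi)\bigr)$.
\end{enumerate}
\end{definition}

Conditions \ref{i:add} and \ref{i:copy} are those of \cite[\S4.1]{OR}, written
out. Condition \ref{i:size} replaces the bound
$\diam f_{\wi}(X)\le2^{-\rho(\wi)}$ on which the proofs in
\cite[\S\S4.2--4.3]{OR} rely. By Lemma~\ref{l:qA} and compactness, it holds
whenever $\diam f_{\wi}(X)=O(2^{-\rho(\wi)})$, and in particular for the
self-similar and self-conformal systems considered there.

For $z\ge0$, let $\I^*(z)$ be the set of words with $\rho\ge z$ all of whose
proper prefixes have $\rho<z$. Put $\rho_{\min}=\min_{i\in\I}\rho(i)>0$ and
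$L=A+\max_{i\in\I}\rho(i)$. By \ref{i:add}, appending a letter increases $\rho$ by
an amount in $[\rho_{\min},L]$. Hence $\I^*(z)$ is finite, it contains exactly one
prefix of each infinite word, and $z\le\rho\le z+L$ on $\I^*(z)$.

\begin{definition}
The IFS is \emph{asymptotically bounded} if
\begin{equation}\label{e:overlap}
  \sup_{x\in X}\#\{\wi\in\I^*(z):f_{\wi}(X)\cap B(x,2^{-z})\ne\varnothing\}
  \le2^{o(z)}.
\end{equation}
Its \emph{critical exponent} is $h=\lim_{z\to\infty}z^{-1}\log\#\I^*(z)$.
\end{definition}

From now on the IFS is minimally distorting and asymptotically bounded, and
$\psi\in\B(\alpha)$ satisfies $\beta_F=\psi+o(u)$. The existence of $h$ is checked
in Lemma~\ref{l:count}.

To compare subsets of $X$, we allow all balls to have their centres in $X$. For
non-empty $S\subset X$, set
\[
  b_S(u,v)=\log\sup_{x\in X}N_{2^{-u}}\bigl(S\cap B(x,2^{-v})\bigr).
\]
Then $b_S\in\B$ by \eqref{e:two-stage}, $b_S$ increases with $S$, and
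$b_X=\beta_X$. This change of convention is harmless.

\begin{lemma}\label{l:ambient}
Uniformly in $S$ and $0\le\delta\le L$, we have
$b_S(u,v)=\beta_S(u+\delta,v+\delta)+o(u)$.
\end{lemma}

\begin{proof}
A ball which meets $S$ lies in a ball of twice the radius centred in $S$, so
\[
  b_S(u,\min\{v+1,u\})\le\beta_S(u,v)\le b_S(u+1,v).
\]
By Lemma~\ref{l:qA}, $b_S(t,s)\le\beta_X(t,s)=o(t)$ when $t-s=O(1)$. So by
\eqref{e:move}, moving the arguments of $b_S(u,v)$ by a bounded amount changes
its value by $o(u)$.
\end{proof}

\subsection{Cylinder counting}

Let $\wi\in\I^*(z)$. Condition \ref{i:copy} and Lemma~\ref{l:ambient} with
$\delta=\rho(\wi)-z$ give
\begin{equation}\label{e:copy}
  b_{f_{\wi}(F)}(u,v)=\psi(u-z,v-z)+o(u)\qquad\text{for }z\le v\le u,
\end{equation}
and condition \ref{i:size} gives
\begin{equation}\label{e:size}
  N_{2^{-z}}\bigl(f_{\wi}(X)\bigr)\le2^{o(z)}.
\end{equation}
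We collect the copies of $F$, and the cylinders, into \emph{layers}
\[
  F_z=\bigcup_{\wi\in\I^*(z)}f_{\wi}(F)\qquad\text{and}\qquad
  X_z=\bigcup_{\wi\in\I^*(z)}f_{\wi}(X).
\]
Note that $F_z\subset\Lambda$, and that $F_z\subset X_z\subset X_v$ for $v\le z$.
Only upper bounds are needed for $X_z$.

\begin{lemma}\label{l:count}
The critical exponent $h$ exists and is at most $\alpha$. For $0\le v\le z$,
\[
  \log N_{2^{-z}}(X_z)\le hz+o(z)\qquad\text{and}\qquad
  b_{X_z}(z,v)\le h(z-v)+o(z).
\]
\end{lemma}

\begin{proof}
Fix $\wj\in\I^*(v)$. An infinite word which begins with $\wj$ begins with
$\wj\wk$ for some $\wk\in\I^*(z-v)$. Since $\rho(\wj\wk)\ge z$, its prefix in
$\I^*(z)$ is determined by $\wk$. So at most $\#\I^*(z-v)$ words of $\I^*(z)$
begin with $\wj$.

In particular, the increasing function $z\mapsto\log\#\I^*(z)$ is subadditive.
By Fekete's lemma its ratio to $z$ has a finite limit $h$; that is,
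$\log\#\I^*(z)=hz+o(z)$. By compactness and Lemma~\ref{l:qA}, $X$ is covered by
$2^{\alpha z+o(z)}$ balls of radius $2^{-z}$, so \eqref{e:overlap} gives
$h\le\alpha$.

The first estimate now follows from \eqref{e:size}. By \eqref{e:overlap}, a ball
of radius $2^{-v}$ meets at most $2^{o(v)}$ cylinders indexed by $\I^*(v)$, and
therefore at most $2^{o(v)}\#\I^*(z-v)$ cylinders indexed by $\I^*(z)$. Applying
\eqref{e:size} again gives the second estimate.
\end{proof}

\subsection{Proof of the dimension formula}

Each translate in \eqref{e:translates} is the branching function of one layer.

\begin{proposition}\label{p:layer}
For $(u,v)\in\Delta$ and $0\le z\le u$, we have
$b_{F_z}(u,v)=\widehat\psi(u-z,v-z)+o(u)$.
\end{proposition}

\begin{proof}
If $z\le v$, then by \eqref{e:overlap} a ball of radius $2^{-v}$ meets at most
$2^{o(z)}$ of the copies of $F$ which make up $F_z$. The claim follows from
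\eqref{e:copy}.

Now let $v\le z$. Subadditivity, the previous case and Lemma~\ref{l:count} give
\[
  b_{F_z}(u,v)\le b_{F_z}(u,z)+b_{X_z}(z,v)\le\psi(u-z,0)+h(z-v)+o(u).
\]
For the reverse inequality, cover $F_z$ by $N_{2^{-u}}(F_z)$ balls of radius
$2^{-u}$. For each of the $2^{hz+o(z)}$ words $\wi\in\I^*(z)$, the set
$f_{\wi}(F)$ meets at least $2^{\psi(u-z,0)+o(u)}$ of these balls, by
\eqref{e:copy} with $v=z$. Each ball is counted at most $2^{o(z)}$ times, by
\eqref{e:overlap}. Thus
\[
  \log N_{2^{-u}}(F_z)\ge\psi(u-z,0)+hz+o(u).
\]
On the other hand, $\log N_{2^{-v}}(F_z)\le hv+o(v)$ because $F_z\subset X_v$. By
\eqref{e:two-stage},
\[
  b_{F_z}(u,v)\ge\log\frac{N_{2^{-u}}(F_z)}{N_{2^{-v}}(F_z)}
  \ge\psi(u-z,0)+h(z-v)+o(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{it:B}]
We have $h\le\alpha$ by Lemma~\ref{l:count}. Since $\Lambda$ contains every
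$F_z$, Proposition~\ref{p:layer} and \eqref{e:translates} give
$b_\Lambda(u,v)\ge\Phi_h(\psi)(u,v)+o(u)$.

For the upper bound, start from $\Lambda=f_\varnothing(\Lambda)$ and use
\eqref{e:inv} to expand each set $f_{\wi}(\Lambda)$ for as long as $\rho(\wi)<u$.
This yields
\begin{equation}\label{e:stop}
  \Lambda\subset X_u\cup\bigcup_{\rho(\wi)<u}f_{\wi}(F).
\end{equation}
Every word $\wi$ lies in $\I^*(z)$ for
$z=\rho_{\min}\lfloor\rho(\wi)/\rho_{\min}\rfloor$. So $\Lambda$ is covered by
$X_u$ and at most $1+u/\rho_{\min}$ layers $F_z$ with $z\le u$. Each of these
sets $S$ has $b_S(u,v)\le\Phi_h(\psi)(u,v)+o(u)$. For $F_z$ this follows from
Proposition~\ref{p:layer}, and for $X_u$ from Lemma~\ref{l:count}, since
$h(u-v)\le\Phi_h(\psi)(u,v)$. Taking the union adds at most
$\log(2+u/\rho_{\min})=o(u)$. Finally, $\beta_\Lambda=b_\Lambda+o(u)$ by
Lemma~\ref{l:ambient}.
\end{proof}

\subsection{Normalized limits and the Assouad spectrum}

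We conclude with the corollary. The first paragraph of the proof is the argument
of \cite[\S\S1.2 and 2.4]{OR}. The rest is a direct computation which takes the
place of the extremal functions in \cite[\S\S3.2--3.3]{OR}.

\begin{proof}[Proof of Corollary~\ref{it:C}]
Let $\psi\in\B(\alpha)$ and $\gamma=\Gamma(\psi)$. The functions
$\psi_u(\theta)=\psi(u,\theta u)/u$ are decreasing and $\alpha$-Lipschitz, vanish
at $1$, and satisfy
$\psi_u(\lambda\theta)\le\psi_u(\theta)+\theta\psi_{\theta u}(\lambda)$ for
$\theta>0$. Hence $\gamma\in\G(\alpha)$. Conversely, if $g\in\G(\alpha)$, then
$(u,v)\mapsto ug(v/u)$, taken to be $0$ at the origin, is monotone, subadditive
and at most $\alpha(u-v)$, and $\Gamma$ sends it to $g$.

Fix $\theta<1$ and let $m=\max_{\lambda\le\theta}\gamma(\lambda)/(1-\lambda)$.
For large $u$ we have $\psi_u\le\gamma+\varepsilon$ on a finite
$\varepsilon$-net of $[0,1]$, and hence
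$\psi_u\le\gamma+(1+2\alpha)\varepsilon$ everywhere. Therefore
\begin{equation}\label{e:cone}
  \psi(u,v)\le m(u-v)+o(u)\qquad\text{for }v\le\theta u.
\end{equation}
Since $(\theta u-z)^+\le\theta(u-z)$ for $0\le z\le u$, it follows that
\[
  \Phi_h(\psi)(u,\theta u)\le\max\{h,m\}(1-\theta)u+o(u).
\]
In the other direction, the choices $z=u$ and $z=u-w$, where
$w=u(1-\theta)/(1-\lambda)$ and $\lambda\le\theta$, show that
$\Phi_h(\psi)(u,\theta u)$ is at least $h(1-\theta)u$ and at least
$\psi(w,\lambda w)$. Dividing by $u$ and taking upper limits gives
$\Gamma(\Phi_h(\psi))=\Omega_h(\gamma)$.

Consequently, $\Omega_h(\G(\alpha))=\Gamma(\Bh(\alpha))\subset\G(\alpha)$. By its
formula, $\Omega_h(\gamma)$ satisfies the two further conditions defining
$\Gh(\alpha)$, and equals $\gamma$ if $\gamma\in\Gh(\alpha)$. So this common image
is $\Gh(\alpha)$.

In the setting of Theorem~\ref{it:B}, we have $\dimuAs F=m$: one inequality is
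\eqref{e:cone}, and the other is immediate from the definition. Hence
$\dimAs\Lambda=\Omega_h(\gamma)(\theta)/(1-\theta)=\max\{h,\dimuAs F\}$. The last
formula is the case $v=0$ of Theorem~\ref{it:B}, since
$\log N_{2^{-u}}(S)=b_S(u,0)+O(1)$ by compactness of $X$.
\end{proof}

\appendix

\section{The error term in the classification}\label{s:log}

The additive constant in Theorem~\ref{it:A} is needed because $2^{\beta_E}$ is
integer-valued. An error tending uniformly to $0$ as $u-v\to0$ would force
$\beta_E$ to vanish near the diagonal, and hence everywhere by subadditivity.

To see that the logarithm is needed, take $\psi(u,v)=\frac12\log(1+u-v)$, which
lies in $\B(1)$. Suppose that a compact set $E\subset\R^d$ has
$\beta_E\ge\frac12\psi-O(1)$, and let $n_k$ be the number of half-open dyadic
cubes of side $2^{-k}$ which meet $E$. If $n_{k+T}=n_k$, then $\beta_E(k+T,k)$ is
bounded in terms of $d$ alone. So for a fixed large integer $T$ we have
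$n_{k+T}\ge n_k+1$ for all $k$. It follows that
$\beta_E(u,0)\ge\log(1+u)-O(1)$, which exceeds $\psi(u,0)$ by
$\frac12\log(1+u)-O(1)$.

\section{A bound on the size of cylinders is necessary}\label{s:size}

Let $X=[0,1]$, $f_1(x)=x/3$, $f_2(x)=(x+2)/3$ and $F=\{0,1\}$, so that $\Lambda$
is the middle-third Cantor set. Let $\rho(\wi)$ be twice the length of $\wi$.
Condition \ref{i:add} of Definition~\ref{d:md} holds with $A=0$, and condition
\ref{i:copy} holds because all the sets involved have two points.

The set $\I^*(z)$ consists of the words of length $n=\lceil z/2\rceil$, so
$h=1/2$. Since $2^{-z}\le4\cdot3^{-n}$, the IFS is asymptotically bounded. With
$\psi=0$, the formula in Theorem~\ref{it:B} would give $\Lambda$ box dimension
$1/2$ instead of $\log2/\log3$. Thus condition \ref{i:size} cannot be omitted.

\end{document}
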